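# Sharp refined Hofer–Zehnder capacities of symplectic tubular neighborhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerman defined a refinement $c_{\rm HZ}^{1,\kappa}$ of the Hofer–Zehnder capacity on weakly exact symplectic manifolds. It asks for orbits of period exactly one, with action in a window of length $\kappa$. We compute it for every symplectic tubular neighborhood $U_R$ of a closed symplectic submanifold, for all $R$ and all $\kappa$: it equals $\pi R^2$ if $\kappa\ge\pi R^2$ and is infinite otherwise. Without weak exactness, the ordinary capacity of $U_R$ equals $\pi R^2$ at every radius. This is a case of a formula for semifree circle actions. We also show, with no topological hypothesis, that every energy level near a symplectic Morse–Bott minimum carries a periodic orbit.

## 1. Introduction and results

The Hofer–Zehnder capacity measures how far an autonomous Hamiltonian supported in a given set can rise before its flow must have a fast periodic orbit. For the cylinder $B^2(R)\times\mathbb R^{2l-2}$ it equals $\pi R^2$ [HZ]. Kerman [Ke2] raised the corresponding question for twisted cylinders:

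*Does a thin symplectic tubular neighborhood $U_R$ of a closed symplectic submanifold always have capacity $\pi R^2$?*

He answered it for a refined capacity, under restrictions on the ambient manifold and the normal bundle. Lu [Lu2] then answered it for the ordinary capacity. Both results concern small $R$. Here we compute the two capacities at every radius, each in the full setting in which it is defined.

### 1.1. Hofer–Zehnder capacities

Let $(W,\Omega)$ be a symplectic manifold, put $S^1=\mathbb R/\mathbb Z$, and define $X_H$ by $\Omega(X_H,\cdot)=-dH$. A *test Hamiltonian* on an open set $U\subset W$ is a smooth function $H\ge0$, compactly supported in $U$, whose zero set and maximum set both have nonempty interior.

The capacity $c_{\rm HZ}(U)$ is the supremum of $\max H$ over test Hamiltonians with no nonconstant orbit of period at most one. Forbidding only those orbits that are contractible in $U$ gives $c^\circ_{\rm HZ}(U)\ge c_{\rm HZ}(U)$.

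If $W$ is *weakly exact*, meaning $\Omega|_{\pi_2(W)}=0$, then a contractible loop $x$ with spanning disc $\bar x$ has a well-defined action
$$\mathcal A_H(x)=\int_0^1H_t(x(t))\,dt-\int\bar x^*\Omega .$$
For $\kappa>0$, Kerman's capacity $c^{1,\kappa}_{\rm HZ}(U)$ is the supremum of $\max H$ over test Hamiltonians with no nonconstant contractible $1$-periodic orbit whose action lies in $(\max H,\max H+\kappa)$.

### 1.2. The main results

Throughout, $M\subset W$ is a closed connected symplectic submanifold of dimension $2m$ and codimension $2n>0$, and $\omega=\Omega|_M$. The neighborhoods $U_R$ are defined in Section 3.1. Their radius is not assumed to be small.

**Theorem 1.1.** *Let $W$ be weakly exact, and let $U_R\subset W$ be any symplectic tubular neighborhood of $M$. Then*
$$c^{1,\kappa}_{\rm HZ}(U_R)=\begin{cases}\pi R^2&\text{if }\kappa\ge\pi R^2,\\ \infty&\text{if }0<\kappa<\pi R^2.\end{cases}$$

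Weak exactness is what makes the left side meaningful. For the ordinary capacity it can be dropped, and disc bundles can be replaced by a larger class of manifolds. Recall that a circle action is *semifree* if it is free away from its fixed points.

**Theorem 1.2.** *Let $V$ be a connected symplectic manifold, and let $K\colon V\to[0,a)$ be a proper surjective function whose flow is a semifree action of $\mathbb R/\mathbb Z$. Then $c_{\rm HZ}(V)=c^\circ_{\rm HZ}(V)=a$.*

Applying this to $K=\pi\|z\|^2$ on $U_R$ gives the following.

**Corollary 1.3.** *Every symplectic tubular neighborhood, of any radius and in any symplectic manifold, satisfies $c_{\rm HZ}(U_R)=c^\circ_{\rm HZ}(U_R)=\pi R^2$.*

### 1.3. Other results

The main theorem of [Ke2] states that $c_{\rm HZ}^{1,2\pi R^2}(U_R)=\pi R^2$. Besides weak exactness, it assumes that:

- $W$ is geometrically bounded;
- $c_1|_{\pi_2(W)}=0$;
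- the unit normal bundle is homologically trivial in degree $2m$;
- $R$ is small.

By the Gysin sequence, the third condition says that the mod $2$ Euler class of the normal bundle vanishes. It fails, for instance, for a line bundle of odd degree over a torus. Theorem 1.1 removes all four conditions, halves the window, and shows that the new window is optimal.

Products $M\times B^2(R)$ were treated in [FHV, HV, Lu1]. Ginzburg and Gürel [GG1] considered Hamiltonians that are maximal along all of $M$. Lu [Lu2] proved Corollary 1.3 for small radii, with no control of the action or of the exact period. Bimmermann [Bi] computed $c_{\rm HZ}$ for magnetic disc bundles of large radius over surfaces of constant curvature. Hwang and Suh [HS] computed it for closed Fano manifolds with a semifree action having an isolated extremum.

Corollary 1.3 is a short step from Lu's method. Theorem 1.2 goes further, since $K$ may have many critical levels and no Fano condition is imposed.

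### 1.4. Comparison of techniques

The squeezing argument of [Ke2] follows a homology class of the unit normal bundle that projects to $[M]$. Such a class exists only when the Euler class vanishes.

We instead deform holomorphic spheres, as Hofer and Viterbo do [HV], in the projective compactification used by Lu [Lu2]. Three features produce the sharp result.

- The Hamiltonian is switched on by a moving cutoff instead of being rescaled. This fixes the period at one and bounds the energy by $\pi R^2$.
- One marked point is constrained to lie on $M$, which is a cycle for every normal bundle.
- A winding number argument keeps the limiting orbit away from the divisor at infinity.

This proof needs no Floer homology, grading or virtual technique. Theorem 1.2, by contrast, is deduced from theorems of McDuff–Tolman and Lu that rely on virtual cycles. The idea of combining these two sources comes from [HS].

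### 1.5. Extensions and limits

The upper bound in Theorem 1.1 also holds for time-dependent Hamiltonians (Theorem 3.2). When $\omega|_{\pi_2(M)}\neq0$, Corollary 1.3 gives orbits of period at most one. We do not know whether period exactly one can be achieved in that case.

### 1.6. Organization of the paper

Section 2 contains applications. Section 3 reduces Theorem 1.1 to a dynamical statement, which is proved in Section 5 with the tools of Section 4. Theorem 1.2 is proved in Section 6, and the result on low energy levels in Appendix A.

## 2. Applications

### 2.1. Almost existence with area bounds

Consider a thickening of a closed hypersurface inside an open subset $U$ of a weakly exact manifold, with $c_{\rm HZ}^{1,\kappa}(U)<\infty$. By [Ke2, Theorem 2.2], almost every hypersurface of the thickening carries a contractible closed characteristic, possibly iterated, whose symplectic area is at most $c^{1,\kappa}_{\rm HZ}(U)+\kappa$ in absolute value.

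By Theorem 1.1 this applies to every $U_R$, with the bound $2\pi R^2$. The bound previously available was $3\pi R^2$, under the four conditions of Section 1.3.

### 2.2. Closed manifolds

The next statement is the Hofer–Zehnder formula of [HS] without the Fano hypothesis.

**Corollary 2.1.** *Let $K$ generate a semifree circle action on a closed connected symplectic manifold $X$, and suppose that its maximum is attained at a single point $q$. Then $c_{\rm HZ}(X)=\max K-\min K$.*

*Proof.* After a Hamiltonian isotopy, any test Hamiltonian on $X$ vanishes near $q$. Apply Theorem 1.2 to $X\setminus\{q\}$. ∎

### 2.3. Periodic orbits on all low energy levels

One purpose of the area bounds in [Ke2] was to pass from almost all low energy levels to all of them. This can be done in general, by an argument independent of the capacity.

Suppose that $H\colon W\to\mathbb R$ has a Morse–Bott nondegenerate minimum $H=0$ along $M$. Its Hessian generates a linear flow on each symplectic normal space. Let $T_0$ be the smallest period of a nonconstant orbit of any of these flows.

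**Theorem 2.2.** *For every sufficiently small $\varepsilon>0$, the level $\{H=\varepsilon\}$ carries a contractible periodic orbit near $M$, with period $T_0+o(1)$ and symplectic area $\varepsilon(T_0+o(1))$. No hypothesis on $W$, $M$ or the normal frequencies is needed.*

Existence on all low levels was known under resonance conditions [Ke1], and when $c_1(TW)|_M$ is a real multiple of $[\omega]$ [GG2, Us]. Ginzburg and Gürel [GG2] expected the cohomological condition to be unnecessary. To our knowledge, this had not been proved.

For magnetic flows, including degenerate fields, Assenza, Benedetti and Macarini [ABM] recently found short orbits near the maximum of the field strength by Lagrangian methods. See also [BBS] for normal forms near such minima.

## 3. Symplectic tubular neighborhoods

### 3.1. The definition

Let ${\rm pr}\colon E\to M$ be the symplectic normal bundle, with a compatible Hermitian structure and a unitary connection. On $E$ define
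$$\lambda_z(\xi)=\tfrac12\Omega(z,\xi^{\rm vert}),\qquad \Omega_E={\rm pr}^*\omega+d\lambda,\qquad U_R=\{\|z\|<R\}.$$
Call $R$ *admissible* if $\Omega_E$ is nondegenerate on $U_R$.

A *symplectic tubular neighborhood of radius $R$* is the image of a symplectic embedding $(U_R,\Omega_E)\to W$ that extends the inclusion of $M$. We identify it with $U_R$. For small $R$ these are the interiors of the neighborhoods in [Ke2].

### 3.2. Dynamics on $U_R$

The function $K=\pi\|z\|^2$ generates the circle action $z\mapsto e^{2\pi it}z$ [Ke2, Lemma 3.1]. So the nonconstant $1$-periodic orbits of $f(K)$ lie on the levels $K=\ell$ where $k=-f'(\ell)$ is a nonzero integer. They bound discs in the fibres and have action $f(\ell)+k\ell$.

**Lemma 3.1.** *In the setting of Theorem 1.1, $c^{1,\kappa}_{\rm HZ}(U_R)\ge\pi R^2$ for all $\kappa$, and $c^{1,\kappa}_{\rm HZ}(U_R)=\infty$ for $\kappa<\pi R^2$.*

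*Proof.* For the first claim, use test Hamiltonians $f(K)$ with $|f'|<1$.

For the second, fix $a\in(\kappa,\pi R^2)$ and an integer $j\ge1$. Choose $\delta>0$ with $a+\delta<\pi R^2$ and $j\delta\le a-\kappa$, and put $h=j(a+\delta)$. Let $f$ be smooth and nonincreasing, equal to $h$ on $[0,a]$ and to $0$ on $[a+\delta,\infty)$, and first concave and then convex. Suppose $f'(\ell)=-k$ with $k\ge1$.

- In the concave part, $f(\ell)+k\ell\ge f(a)+ka>h+\kappa$.
- In the convex part, $ka\le f(\ell)+k\ell\le k(a+\delta)$. The action is therefore at most $h$ if $k\le j$, and at least $(j+1)a\ge h+\kappa$ if $k>j$.

No action lies in $(h,h+\kappa)$, and $h$ can be made arbitrarily large. ∎

Theorem 1.1 now follows from the next statement.

**Theorem 3.2.** *Assume that $\omega|_{\pi_2(M)}=0$ and that $R$ is admissible. Let $H\colon S^1\times U_R\to\mathbb R$ be smooth and compactly supported. Suppose that all the $H_t$ attain their maxima on a common nonempty open set, and that*
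$$h:=\int_0^1\max H_t\,dt\ \ge\ \pi R^2 .$$
*Then $H$ has a nonconstant $1$-periodic orbit $x$, contractible in $U_R$, with $h<\mathcal A_H(x)<h+\pi R^2$.*

### 3.3. Compactification

Fix $0<r<R$. The symplectic cut [Le] of $U_R$ at radius $r$ is the reduction of $\{\|z\|^2+|\zeta|^2=r^2\}\subset U_R\times\mathbb C$ by the diagonal circle action. As a manifold it is $X=\mathbb P(E\oplus\mathbb C)$. Rescaling to the unit sphere bundle shows that its symplectic form is
$$\omega_r={\rm pr}^*\omega+r^2\eta ,$$
where $\eta$ does not depend on $r$ and restricts to the Fubini–Study form on each fibre.

The manifold $X$ contains $M=\mathbb P(0\oplus\mathbb C)$ and the symplectic divisor $D=\mathbb P(E\oplus0)$. The map $z\mapsto[z:\sqrt{r^2-\|z\|^2}]$ identifies $(U_r,\Omega_E)$ with $(X\setminus D,\omega_r)$.

Let $A$ be the class of a line in a fibre, so that $A\cdot D=1$ and $\omega_r(A)=\pi r^2$. The form $\eta$ is exact on $X\setminus D$, and $D$ is connected. By the Thom isomorphism, $[\eta]$ is a multiple of the Poincaré dual of $D$. Evaluating on $A$ gives $[\omega_r]={\rm pr}^*[\omega]+\pi r^2\,{\rm PD}[D]$. Hence
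$$\omega|_{\pi_2(M)}=0\quad\Longrightarrow\quad\omega_r(\pi_2(X))=\pi r^2\,\mathbb Z.\tag{3.1}$$
Thus $A$ has minimal positive area at every admissible radius. This is why $R$ need not be small.

## 4. Tools from Floer theory

In this section and the next, $\omega|_{\pi_2(M)}=0$ and $a=\pi r^2$. We write $S^2=(\mathbb R\times S^1)\cup\{\pm\infty\}$, with holomorphic coordinate $w=e^{2\pi(s+it)}$.

### 4.1. Compactness and positivity

Let $J$ be an $\omega_r$-compatible almost complex structure preserving $TD$. Let $F\colon S^1\times X\to\mathbb R$ be a Hamiltonian with $X_F=0$ near $D$.

Fix a smooth nondecreasing function $\beta$, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Put $\beta_\tau(s)=\beta(s-\tau)$, $\beta_{-\infty}=1$ and $\beta_{+\infty}=0$. We study the equation
$$\partial_su+J(u)\big(\partial_tu-\beta_\tau(s)X_{F_t}(u)\big)=0.\tag{4.1}$$
Translating a solution in $s$ only changes $\tau$. Solutions satisfy
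$$|\partial_su|^2=\omega_r(\partial_su,\partial_tu)-\beta_\tau(s)\,\partial_s\big(F_t(u)\big).\tag{4.2}$$
The *energy* $\mathcal E(u)$ is the integral of $|\partial_su|^2$. We write $\mathcal E(u;I)$ for the integral over $I\times S^1$.

The first three facts below are standard [MS, Chapter 4], [Sa]. The constant $a$ in them comes from (3.1). The fourth is positivity of intersections [CM, Section 7], which applies because solutions are $J$-holomorphic near $D$.

**(T1)** A sequence of solutions with locally uniformly bounded derivatives and $\tau_\nu\to\tau\in[-\infty,\infty]$ has a subsequence converging in $C^\infty_{\rm loc}$ to a solution for $\tau$.

**(T2)** Suppose that the energies are bounded and $|du_\nu(z_\nu)|\to\infty$, where $z_\nu$ tends to an interior point $z$. Then a nonconstant sphere bubbles off. Along a subsequence, the energy in each neighborhood of $z$ has lower limit at least $a$. The same holds for $J$-holomorphic discs.

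**(T3)** A $J$-holomorphic half-cylinder of finite energy extends smoothly over its puncture. In particular, a $J$-holomorphic plane or cylinder of energy less than $a$ is constant.

**(T4)** A solution on a connected domain either lies in $D$, or meets $D$ in isolated points with positive intersection numbers. Consequently, a $C^\infty_{\rm loc}$ limit of solutions avoiding $D$ either lies in $D$ or avoids $D$.

### 4.2. A degree

A smooth Fredholm section of index zero of a Hilbert bundle has a mod $2$ degree, provided that its zero set is compact. One reduces to finite dimensions near the zero set and counts the zeros of a generic perturbation (compare [CMS]). The degree is unchanged by restriction to a neighborhood of the zero set, and by homotopies whose total zero set is compact. It vanishes if there are no zeros.

Fix $p\in X\setminus(M\cup D)$. Let $\mathcal B$ be the Hilbert manifold of $W^{3,2}$ maps $u\colon S^2\to X$ in the class $A$ with
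$$u(-\infty)\in D,\qquad u(0,0)\in M,\qquad u(+\infty)=p .$$
Since $c_1(A)=n+1$, the section $\bar\partial_J$ over $\mathcal B$ has index
$$2(m+n)+2(n+1)-2-2n-2(m+n)=0 .$$

**Proposition 4.1.** *The section $\bar\partial_J$ over $\mathcal B$ has compact zero set and degree one.*

*Proof.* Use the connection to combine an $\omega$-compatible structure $J_M$ on $M$ with the complex structure of the fibres. The resulting structure $J_0$ on $X$ is tamed by $\omega_{r_0}$ for some small $r_0<r$. Join $(r_0,J_0)$ to $(r,J)$ by a path of pairs $(r',J')$ with $r_0\le r'\le r$ and $J'$ tamed by $\omega_{r'}$.

Consider a Gromov limit of zeros along this path, as a stable map with three marked points. By (3.1) it has exactly one nonconstant component. If it had further components, some constant component would carry two marked points. This is impossible, because $D$, $M$ and $\{p\}$ are disjoint. The total zero set is therefore compact, and it suffices to treat $J_0$.

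A $J_0$-sphere in the class $A$ projects to a null-homologous $J_M$-sphere, so it is a line in a fibre. Exactly one such line passes through $p$ and meets $M$, and the three constraints fix its parametrization $u$.

Let $\xi$ lie in the kernel of the linearization at $u$. Then $d\,{\rm pr}(\xi)$ is a holomorphic function on $S^2$ vanishing at $+\infty$, so $\xi$ is vertical. Its component normal to the line is a holomorphic section of $\mathcal O(1)^{n-1}$ vanishing at $(0,0)$ and $+\infty$, hence zero. So $\xi$ is a section of the tangent bundle $\mathcal O(2)$ of the line. The line is transverse to $D$, so $\xi$ vanishes at all three marked points, and $\xi=0$.

Since the index is zero, the unique zero $u$ is regular. ∎

## 5. The proof of Theorem 3.2

### 5.1. The moduli spaces

Choose $r<R$ so that all the $H_t$ are supported in $U_r$. Then $a=\pi r^2<h$. Extend $H$ by zero to $X$, and put
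$$F_t=H_t-\max H_t\le0 .$$

Pick $p\notin M$ in the common open maximum set. Take a Darboux chart centered at $p$ and disjoint from $M\cup D$, on which $F\equiv0$. Write $P_c$ for the open ball of radius $c$ in this chart, and fix $P=P_\rho$ with closure inside the chart. Choose $J$ as in Section 4.1 and standard near $\overline P$. Solutions of (4.1) are then ordinary holomorphic maps wherever they lie in $\overline P$.

For $\tau\in\mathbb R$, let $\mathcal M_\tau$ be the set of smooth maps $u\in\mathcal B$ that solve (4.1) on $\mathbb R\times S^1$. Integrating (4.2), and using $F_t(p)=0$, gives
$$\mathcal E(u)=a+\iint\beta_\tau'(s)F_t(u)\,ds\,dt\ \le\ a.\tag{5.1}$$
Since $A\cdot D=1$, (T4) shows that $u$ meets $D$ only at $-\infty$.

### 5.2. A priori estimates

**Lemma 5.1.** *There is $\epsilon\in(0,a)$ with the following property. Let $u$ solve (4.1) on $\mathbb R\times S^1$ for some $\tau$, and let $I$ be a closed interval with $\mathcal E(u;I+(-1,1))<\epsilon$. If one of the loops $u(s,\cdot)$, $s\in I$, lies in $P_{\rho/4}$, then all of them lie in $P_{\rho/2}$ and have the same mean value.*

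*Proof.* By (T1) and (T2), if the energies of a sequence of solutions on $(-1,1)\times S^1$ tend to zero, then $\partial_su\to0$ uniformly on the middle circle. In $\overline P$ we have $|\partial_tu|=|\partial_su|$. So for small $\epsilon$, every loop $u(s,\cdot)$ with $s\in I$ that lies in $\overline P$ has length less than $\rho/4$.

Let $I'\subset I$ be the largest interval, containing the given parameter, on which the loops lie in $\overline P$. On $I'$,
$$\partial_s\int_0^1u\,dt=-i\int_0^1\partial_tu\,dt=0 .$$
The mean value is thus constant, with norm less than $\rho/4$, and the loops lie in $P_{\rho/2}$. Hence $I'$ is open and closed in $I$. ∎

For $u\in\mathcal M_\tau$, define the *exit time* $\sigma(u)$ to be the largest $s$ for which $u(s,\cdot)$ is not contained in $P$. It is finite, and it is nonnegative because $u(0,0)\in M$. The loop $u(\sigma(u),\cdot)$ lies in $\overline P$ and meets $\partial P$. The Schwarz lemma gives
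$$|u(\sigma(u)+s,t)|\le\rho e^{-2\pi s}\qquad(s\ge0).\tag{5.2}$$
Lemma 5.1, with $I=[\sigma(u),\infty)$, shows that $u$ has energy at least $\epsilon$ to the right of $\sigma(u)-1$. By (5.1),
$$\mathcal E\big(u;(-\infty,\sigma(u)-1]\big)\le a-\epsilon.\tag{5.3}$$

**Lemma 5.2.** *The derivatives of all $u\in\mathcal M_\tau$, $\tau\in\mathbb R$, are uniformly bounded in the flat metric of $\mathbb R\times S^1$.*

*Proof.* Otherwise there are translates $v_\nu$ of such maps whose derivatives blow up at a point $(0,t_0)$. By (T2) and (5.1), after passing to a subsequence, their energy outside any neighborhood of this point tends to zero. A further subsequence converges, on the complement of the point, to a solution $v$ with $\partial_sv=0$.

By Lemma 5.1, for large $\nu$ the loops $v_\nu(s,\cdot)$ with $s\ge2$ lie in $P$ and have mean value $p$. So on $[2,\infty)\times S^1$ the map $v$ is holomorphic, independent of $s$, and equal to $p$. It follows that $v=p$ on every line $t\ne t_0$, and hence everywhere.

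For large $\nu$, the loop $v_\nu(-2,\cdot)$ therefore lies in $P_{\rho/4}$. Lemma 5.1, with $I=(-\infty,-2]$, now gives $v_\nu(-\infty)\in\overline P$. This contradicts $v_\nu(-\infty)\in D$. ∎

### 5.3. Failure of compactness

**Proposition 5.3.** *The numbers $\sigma(u)-\tau$, for $\tau\in\mathbb R$ and $u\in\mathcal M_\tau$, are not bounded above.*

*Proof.* Suppose that they are at most $C$, where $C\ge0$. Then $\mathcal M_\tau$ is empty for $\tau<-C$. Every $u\in\bigcup\mathcal M_\tau$ is therefore $J$-holomorphic on the disc $\{s\le-C-1\}$, where its energy is at most $a-\epsilon$ by (5.3). By (T2), the derivatives of these maps with respect to $w$ are uniformly bounded near $w=0$.

We claim that the exit times are bounded. If $\sigma(u_\nu)\to\infty$, then $\tau_\nu\to\infty$, and a subsequence converges on $\mathbb C$ to a $J$-holomorphic plane. This plane has energy at most $a-\epsilon$ and meets both $D$ and $M$, which contradicts (T3). So there is $T>0$ with $\sigma(u)<T$ for all $u\in\bigcup\mathcal M_\tau$.

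Let $\mathcal B_T\subset\mathcal B$ be the open set of maps that send the closed disc $\{s\ge T\}$ into $P$. On $\mathcal B_T$, the Hamiltonian term of (4.1) vanishes for $s\le\tau$ and for $s\ge T$. So (4.1) defines a smooth family of Fredholm sections of index zero over $\mathcal B_T$, parametrized by $\tau\in[-C-1,T]$. Their zero sets are the spaces $\mathcal M_\tau$.

The total zero set is compact. Indeed, Lemma 5.2, the bound near $w=0$, and the Cauchy estimates on $\{s\ge T\}$ bound the derivatives on all of $S^2$. Every limit lies in some $\mathcal M_\tau$, and hence in $\mathcal B_T$.

For $\tau=-C-1$ there are no zeros. For $\tau=T$ the section is $\bar\partial_J$. Moreover, every $J$-holomorphic $u\in\mathcal B$ belongs to $\mathcal M_\tau$ for large $\tau$, and so lies in $\mathcal B_T$. By Proposition 4.1, the degree at $\tau=T$ is one. This contradicts homotopy invariance. ∎

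### 5.4. The limiting trajectory

Choose $u_\nu\in\mathcal M_{\tau_\nu}$ whose exit times $\sigma_\nu$ satisfy $\sigma_\nu-\tau_\nu\to\infty$. By Lemma 5.2 we may assume that $u_\nu(\sigma_\nu+\cdot,\cdot)$ converges in $C^\infty_{\rm loc}$ to a solution $v$ of Floer's equation
$$\partial_sv+J(\partial_tv-X_{F_t})=0 .$$
By (5.2), $v$ extends over $+\infty$ with value $p$, while $v(0,\cdot)$ meets $\partial P$. Thus
$$0<\mathcal E(v)\le a,\tag{5.4}$$
and $v$ avoids $D$ by (T4).

The map $v$ has bounded derivatives and finite energy. So every sequence $s_k\to-\infty$ has a subsequence along which $v(s_k,\cdot)$ converges smoothly to a $1$-periodic orbit of $H$ on $X$. We call such orbits *limit orbits*.

**Proposition 5.4.** *Some limit orbit is disjoint from $D$.*

*Proof.* Call a loop *short* if its length is less than the injectivity radius of $X$. A short loop bounds the geodesic cone from its base point. If the loop avoids $D$, define its *winding number* to be the intersection number of this cone with $D$. This number is locally constant on the space of short loops avoiding $D$.

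Let $N$ be an open neighborhood of $D$ whose closure misses the supports of the $H_t$. An orbit that meets $D$ is constant. Suppose, then, that all limit orbits are points of $D$.

*The right end.* There is $L_0\ge1$ such that $v$ maps $(-\infty,-L_0]\times S^1$ into $N$. By (T3), $v$ extends holomorphically over $-\infty$, with value in $D$. By (T4), for large $L$ the loop $v(-L,\cdot)$ is short and has winding number at least $1$.

*The left end.* For large $\nu$, put
$$b_\nu=\inf\{b: u_\nu([b,\sigma_\nu-L_0]\times S^1)\subset N\}.$$
Then $\sigma_\nu-b_\nu\to\infty$. If $b_\nu=-\infty$ for a large $\nu$, then $u_\nu$ maps $[\tau_\nu,\tau_\nu+1]\times S^1$ into $N$. In that case (5.1) gives $\mathcal E(u_\nu)=a-h<0$, which is absurd. So $b_\nu$ is finite, and $u_\nu(b_\nu,\cdot)$ meets $\partial N$.

Pass to a subsequence such that $u_\nu(b_\nu+\cdot,\cdot)$ converges to a map $v'$. It meets $\partial N$, so it avoids $D$ by (T4). On $[0,\infty)\times S^1$ it takes values in $\overline N$, so it is $J$-holomorphic there and extends over $+\infty$. The oriented boundary of the disc $\{s\ge L\}$ runs against the $t$-direction. Hence, by (T4), for large $L$ the loop $v'(L,\cdot)$ is short and has winding number at most $0$.

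*The middle.* If $L$ is large enough, then for all large $\nu$ every loop $u_\nu(s,\cdot)$ with $b_\nu+L\le s\le\sigma_\nu-L$ is short. Otherwise we could translate by parameters whose distances from both $b_\nu$ and $\sigma_\nu$ tend to infinity, and obtain a nonconstant $J$-holomorphic cylinder in the limit. Its energy would be at most $a-\epsilon$ by (5.3), contradicting (T3).

Fix such an $L$, large enough for the two ends as well. The loops in the middle range avoid $D$, so they all have the same winding number. But the first of them converges to $v'(L,\cdot)$ and the last to $v(-L,\cdot)$, and these two loops have different winding numbers. ∎

We can now finish the proof. Let $x=\lim v(s_k,\cdot)$ be a limit orbit in $X\setminus D=U_r$. The restriction of $v$ to $\{s\ge s_k\}$, with reversed orientation, is a disc in $U_r$ spanning $v(s_k,\cdot)$. So $x$ is contractible in $U_r$. Integrating (4.2) over this disc gives
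$$\mathcal A_H(v(s_k,\cdot))=h+\mathcal E(v;[s_k,\infty)).$$
In the limit, (5.4) yields
$$h<\mathcal A_H(x)\le h+a<h+\pi R^2 .$$
Constant orbits have action at most $h$, so $x$ is nonconstant. This proves Theorem 3.2, and with it Theorem 1.1. ∎

## 6. The proof of Theorem 1.2

We use two published results. In both, $(X,\omega_X)$ is a closed connected symplectic manifold, and ${\rm GW}_B$ denotes the genus zero three-point invariant in the class $B$. The quantum product is
$$\gamma*\gamma'=\sum_B(\gamma*\gamma')_B\,q^{-c_1(B)}t^{-\omega_X(B)},\qquad(\gamma*\gamma')_B\cdot\gamma''={\rm GW}_B(\gamma,\gamma',\gamma'').$$

**Theorem 6.1** (McDuff–Tolman [MT, Section 1.2]). *Let $G$, of mean zero, generate a semifree circle action on $X$, with extremal fixed components $Z_{\max}$ and $Z_{\min}$. For some integers $d,d'$, the Seidel element $\mathcal S$ of the action satisfies*
$$\mathcal S=[Z_{\max}]\,q^{d}t^{\max G}+\cdots,\qquad \mathcal S*[Z_{\min}]=[X]\,q^{d'}t^{\min G}+\cdots,$$
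*where the dots denote terms of lower order in $t$.*

These are two cases of their formula $\mathcal S*c^-=c^+q^{-m(Z)}t^{G(Z)}+\cdots$, namely those in which $c$ is the fundamental class of $Z=Z_{\max}$ or $Z=Z_{\min}$.

**Theorem 6.2** (Lu [Lu1, Theorem 1.10]). *Let $\dim X\ge4$, and let $D\subset X$ be a closed connected symplectic submanifold of codimension two. Suppose that ${\rm GW}_B([pt],[D],\gamma)\ne0$ for some $B$ and $\gamma$. Let $G\ge0$ be a smooth function that vanishes near some point and equals $\max G$ near $D$, and assume that $0$ and $\max G$ are isolated among its critical values. If $G$ has no nonconstant contractible orbit of period at most one, then $\max G\le\omega_X(B)$.*

This is Lu's bound on the pseudo-capacity $C^{(2\circ)}_{\rm HZ}(X;[pt],[D])$, with the definition written out.

*Proof of Theorem 1.2.* The nonconstant orbits of $K$ have minimal period one. So the test Hamiltonians $f(K)$ with $|f'|<1$ show that $c_{\rm HZ}(V)\ge a$.

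It remains to prove $c^\circ_{\rm HZ}(V)\le a$ when $a<\infty$. If $\dim V=2$, then $V$ is a disc of area $a$, and Theorem 3.2 applies. So let $\dim V\ge4$. Let $H\not\equiv0$ be a test Hamiltonian with no nonconstant orbit of period at most one that is contractible in $V$.

Choose a regular value $b<a$ of $K$ such that $H$ is supported in $V_b=\{K<b\}$. The function $K$ is proper and Morse–Bott with even indices, so components of its sublevel sets never merge. Hence $V_b$ is connected.

The action is free on $K^{-1}(b)$. Cutting there gives a closed connected manifold $X=V_b\cup D$ with a semifree action. The divisor $D$ is the maximum set of $K$ on $X$, and is therefore connected.

The kernel of $\pi_1(V_b)\to\pi_1(X)$ is normally generated by a meridian of $D$. This meridian is an orbit of the action. It is contractible in $V_b$, since $V_b$ is connected and contains a fixed point. So $H$, extended by zero, has no nonconstant orbit of period at most one that is contractible in $X$.

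Apply Theorem 6.1 to $G={\rm const}-K$. Then $Z_{\min}=D$ and $\max G-\min G=b$. Write $\mathcal S=\sum\gamma_jq^{d_j}t^{e_j}$, where $e_j\le\max G$. The coefficient of $t^{\min G}$ in $\mathcal S*[D]$ pairs nontrivially with $[pt]$. So there are $j$ and $B$ with
$${\rm GW}_B(\gamma_j,[D],[pt])\ne0,\qquad\omega_X(B)=e_j-\min G\le b .$$

Finally, choose regular values $c_0<c_1$ of $H$ close to $0$ and to $\max H$. Let $f$ be zero below $c_0$ and constant above $c_1$, with $0<f'\le1$ in between and $f(c_1)$ close to $c_1-c_0$. The function $f(c_1)-f(H)$ satisfies the hypotheses of Theorem 6.2, so $f(c_1)\le b$. Since $f(c_1)$ can be taken arbitrarily close to $\max H$, we obtain $\max H\le b<a$. ∎

## Appendix A. Periodic orbits near a symplectic minimum

We prove Theorem 2.2 by a variational Lyapunov–Schmidt reduction. The method goes back to Moser [Mo] and Weinstein [We], and a reduction near symplectic submanifolds appears in [Ke1]. Two observations remove the need for a resonance hypothesis. Near the largest normal frequency only one Fourier mode can resonate, and a minimum of the reduced function survives perturbation.

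**The functional.** By polar decomposition, $E$ has a smooth compatible Hermitian structure in which the normal Hessian of $H$ at $p$ is a complex linear, positive definite operator $L_p$. Give $TM$ any compatible Hermitian structure, and extend $L_p$ by zero to $T_pW=T_pM\oplus E_p$. If $\mu$ is the largest eigenvalue of all the $L_p$, then $T_0=2\pi/\mu$.

Moser's argument, applied to exponential charts, gives symplectic charts $\psi_p$ from a ball in $T_pW$ to $W$. They depend smoothly on $p\in M$ and satisfy $\psi_p(0)=p$ and $d\psi_p(0)={\rm id}$. On bounded sets of $y$, the functions
$$H_{r,p}(y)=r^{-2}H(\psi_p(ry))$$
extend smoothly to $r=0$, with $H_{0,p}(y)=\frac12\langle L_py,y\rangle$.

Consider the Hilbert bundle over $M$ whose fibre consists of the loops $y\in W^{1,2}(S^1,T_pW)$ with mean value in $E_p$. For $y$ in a fixed large ball and $r$ small, set
$$\Phi_r(p,y,T)=\int_0^1\tfrac12\Omega_p(y,\dot y)\,dt-T\int_0^1\big(H_{r,p}(y)-1\big)\,dt .$$

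**Critical points are periodic orbits.** Let $(p,y,T)$ be a critical point of $\Phi_r$, with $r>0$ small and $T>0$. Varying $y$ shows that $\dot y-TX_{H_{r,p}}(y)$ is a constant $c\in T_pM$.

Put $\gamma=\psi_p(ry)$. Then $r^2\Phi_r$ is the area of a small disc spanning $\gamma$, minus $T\int(H(\gamma)-r^2)\,dt$. Its variation along a vector field $Y$ along $\gamma$ is
$$\int_0^1\Omega\big(Y,\dot\gamma-TX_H(\gamma)\big)\,dt .$$
In the chart $\psi_p$, the second argument equals $rc$.

Now move $p$ in a direction $\xi\in T_pM$, keeping $y$ fixed in a local trivialization that respects the splitting. In the same chart, $Y=\xi+O(r)|\xi|$. Hence $\Omega_p(\xi,c)=O(r)|\xi||c|$ for all $\xi\in T_pM$. Since $M$ is symplectic, $c=0$ when $r$ is small.

So $\gamma$ parametrizes a contractible orbit of period $T$. Varying $T$ gives $H(\gamma)=r^2$, and the area of $\gamma$ is $r^2\Phi_r$.

**Existence of a critical point.** Write $y=\varrho\,e^{2\pi it}v+y'$, where $\varrho>0$, $v$ is a unit vector in $E_p$, and the first Fourier coefficient of $y'$ has no $E_p$-component. With $\ell(v)=\langle L_pv,v\rangle$,
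$$\Phi_0=\pi\varrho^2-T\big(\tfrac12\varrho^2\ell(v)-1\big)+\tfrac12\int_0^1\big\langle(-i\partial_t-TL_p)y',y'\big\rangle\,dt .$$
Let $O$ be the compact subset $\{\ell\ge\frac23\mu\}$ of the unit sphere bundle of $E$. For each $v\in O$, the function $(\varrho,T,y')\mapsto\Phi_0$ has the critical point
$$\varrho^2=2/\ell(v),\qquad T=2\pi/\ell(v),\qquad y'=0,$$
with critical value $2\pi/\ell(v)$.

This critical point is nondegenerate. In the variables $(\varrho,T)$, the Hessian has zero diagonal and off-diagonal entry $-\varrho\,\ell(v)\ne0$. In the variable $y'$, it acts on the $k$-th Fourier mode as $2\pi k-TL_p$.

- On $T_pM$, only the modes $k\ne0$ occur, and $L_p=0$.
- On $E_p$, only the modes $k\ne1$ occur, and the eigenvalues of $TL_p$ lie in $(0,3\pi]$.

The operator is therefore an isomorphism between the corresponding spaces of $W^{1,2}$ and $L^2$ loops.

Apply the implicit function theorem to the $L^2$ gradient, using the compactness of $O$. For small $r$, these critical points continue to critical points of $\Phi_r$ in the variables $(\varrho,T,y')$, depending smoothly on $r$ and on $v$ in a neighborhood of $O$. Let $\phi_r(v)$ be the corresponding critical value. Then $\phi_r\to2\pi/\ell$ uniformly on $O$.

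Let $v_r$ minimize $\phi_r$ on $O$. As $r\to0$ we have $\ell(v_r)\to\mu$, so $v_r$ lies in the interior of $O$ for small $r$. It is thus a critical point of $\phi_r$, and it gives a critical point of $\Phi_r$ in all variables. Both $T$ and $\Phi_r$ tend to $T_0$ at these points. Taking $r=\sqrt\varepsilon$ proves Theorem 2.2. ∎

## References

[ABM] V. Assenza, G. Benedetti, L. Macarini, *Periodic magnetic geodesics with every low energy: existence and localization*, arXiv:2609.21931.

[BBS] G. Benedetti, J. Bimmermann, S. Sanjay, *On the rigidity of Hamiltonians which are Zoll near a minimum, with an application to magnetic systems and almost-Kähler manifolds*, arXiv:2604.06951.

[Bi] J. Bimmermann, *Hofer–Zehnder capacity of magnetic disc tangent bundles over constant curvature surfaces*, arXiv:2311.00467.

[CM] K. Cieliebak, K. Mohnke, *Symplectic hypersurfaces and transversality in Gromov–Witten theory*, J. Symplectic Geom. 5 (2007).

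[CMS] K. Cieliebak, I. Mundet i Riera, D. Salamon, *Equivariant moduli problems, branched manifolds, and the Euler class*, Topology 42 (2003).

[FHV] A. Floer, H. Hofer, C. Viterbo, *The Weinstein conjecture in $P\times\mathbb C^l$*, Math. Z. 203 (1990).

[GG1] V. Ginzburg, B. Gürel, *Relative Hofer–Zehnder capacity and periodic orbits in twisted cotangent bundles*, Duke Math. J. 123 (2004).

[GG2] V. Ginzburg, B. Gürel, *Periodic orbits of twisted geodesic flows and the Weinstein–Moser theorem*, Comment. Math. Helv. 84 (2009).

[HS] T. Hwang, D. Y. Suh, *Symplectic capacities from Hamiltonian circle actions*, J. Symplectic Geom. 15 (2017).

[HV] H. Hofer, C. Viterbo, *The Weinstein conjecture in the presence of holomorphic spheres*, Comm. Pure Appl. Math. 45 (1992).

[HZ] H. Hofer, E. Zehnder, *Symplectic invariants and Hamiltonian dynamics*, Birkhäuser, 1994.

[Ke1] E. Kerman, *Periodic orbits of Hamiltonian flows near symplectic critical submanifolds*, Int. Math. Res. Not. (1999).

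[Ke2] E. Kerman, *Squeezing in Floer theory and refined Hofer–Zehnder capacities of sets near symplectic submanifolds*, Geom. Topol. 9 (2005), 1775–1834.

[Le] E. Lerman, *Symplectic cuts*, Math. Res. Lett. 2 (1995).

[Lu1] G. Lu, *Gromov–Witten invariants and pseudo symplectic capacities*, Israel J. Math. 156 (2006).

[Lu2] G. Lu, *Finiteness of the Hofer–Zehnder capacity of neighborhoods of symplectic submanifolds*, Int. Math. Res. Not. (2006), Art. ID 76520.

[Mo] J. Moser, *Periodic orbits near an equilibrium and a theorem by Alan Weinstein*, Comm. Pure Appl. Math. 29 (1976).

[MS] D. McDuff, D. Salamon, *$J$-holomorphic curves and symplectic topology*, 2nd ed., Amer. Math. Soc., 2012.

[MT] D. McDuff, S. Tolman, *Topological properties of Hamiltonian circle actions*, Int. Math. Res. Pap. (2006); arXiv:math/0404338.

[Sa] D. Salamon, *Lectures on Floer homology*, IAS/Park City Math. Ser. 7, Amer. Math. Soc., 1999.

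[Us] M. Usher, *Floer homology in disk bundles and symplectically twisted geodesic flows*, J. Mod. Dyn. 3 (2009).

[We] A. Weinstein, *Bifurcations and Hamilton's principle*, Math. Z. 159 (1978).
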